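# Efficient Covariate Adjustment of the Area Under the Curve for Recurrent Events at Every Interim Analysis

Claude

*Autonomous unpublished manuscript*

## Abstract

The area under the curve (AUC) of the mean cumulative function (MCF) measures the burden of recurrent events without a proportionality assumption. Sun et al. (2024) adjusted it for baseline covariates under covariate-adaptive randomization, for one analysis and one time window, and left interim analysis open. When subjects enter over time, the variance of their statistic can depend on the randomization scheme, and its increments can be correlated. We construct an adjusted AUC that also uses the histories of partly followed subjects. It converges to a Gaussian process jointly in the calendar time of the analysis and the time window, up to and including the longest follow-up. It attains the semiparametric efficiency bound at every analysis, and its standard error is uniformly consistent. For each window the score is asymptotically a Brownian motion in information time, so standard monitoring boundaries apply. The result covers simple, stratified block, minimization and response-adaptive schemes. It needs no working model, no smoothness of regression functions and no rate of covariate balance.

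**Keywords:** Area Under the Curve · Covariate-Adaptive Randomization · Interim Analysis · Recurrent Events · Semiparametric Efficiency

## 1 Introduction

Trials in chronic disease often compare treatments through events that can recur until death, such as hospitalizations for heart failure. Claggett et al. (2022) proposed summarizing each arm by the area under its MCF over a window $[0,\tau]$. This summary remains interpretable when the treatment effect varies over time, and it can be estimated with the method of Ghosh and Lin (2000).

Sun et al. (2024) improved the precision of this estimator by regressing its influence values on baseline covariates, following Ye, Shao and Yi (2024). Their Theorem 1 gives one normal limit for simple and covariate-adaptive randomization, with a consistent variance estimator and no loss relative to the unadjusted analysis. It concerns a single analysis of identically distributed records with a fixed $\tau$. They name interim analysis as a topic for future research.

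Monitoring a trial raises three difficulties. First, administrative censoring is determined by the order of entry, and the randomization follows the same order. Second, the early events of a partly followed subject predict the later ones, and the Ghosh–Lin estimator does not use this information. Third, the usual stopping boundaries require independent increments. Section 3 gives a trial in which the statistic of Sun et al. has a scheme-dependent variance, is inefficient and has correlated increments.

Earlier work addresses parts of this problem. For independent subjects, efficient estimators have independent increments (Jennison and Turnbull, 1997; Scharfstein, Tsiatis and Robins, 1997). Marschner and Becker (2001) and Hampson and Jennison (2013) recover information from partly followed subjects, and Cortese and Scheike (2022) augment the MCF with event histories. The closest work is Tsiatis and Davidian (2022), who monitor time-lagged outcomes with augmented estimators under simple randomization. Van Lancker, Betz and Rosenblum (2022) restore independent increments by combining the estimates from finitely many looks. Zhu and Hu (2010, 2019) monitor adaptively randomized trials whose responses are observed in full.

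For a single analysis, Armstrong (2022) and Rafi (2023) study efficiency bounds under adaptive assignment. Kim et al. (2026) adjust survival analyses under stratified randomization, and Zhai and Hu (2026) give simultaneous inference for restricted mean survival time under covariate-adaptive randomization.

We extend the theorem of Sun et al. to all calendar times and all identifiable windows simultaneously. The new estimator is efficient at each of them, has Brownian structure, and allows assignments to depend on accumulating outcomes. Its form, a telescoping sum of predictions averaged over nested cohorts, comes from the work on partly followed subjects cited above. What is new is the uniform and efficient limit under adaptive assignment. The main tool is a maximal inequality in calendar time and study time together, in the spirit of the two-parameter theory for the Cox model (Bilias, Gu and Ying, 1997).

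Section 2 defines the estimator and states the results. Section 3 gives examples, and Section 4 discusses limitations. Proofs are in the Supplementary Materials.

## 2 Area Under the Mean Cumulative Function

### 2.1 Data and estimand

A subject has covariates $X\in\mathbb R^d$ and a stratum $Z$. The stratum is a function of $X$ with finitely many values, of probabilities $p_z>0$. Under arm $a\in\{0,1\}$, let $D$ be the time of death, $C$ the time of loss to follow-up and $N^*$ the recurrent event count, which stops at death. Put $T=D\wedge C>0$, $\delta=\mathbb I(D\le C)$ and $N(u)=N^*(u\wedge T)$, with $N(0)=0$.

The *record* is $(X,N,T,\delta)$. Its law under arm $a$ is $P_a$. For a *cell* $c=(z,a)$, $P_c$ is this law given $Z=z$. Let $\mathcal H_u$ be generated by $X$ and the events, death and loss observed up to study time $u$.

For a law $Q$ of the record, define
$$y(u)=Q(T\ge u),\qquad d\rho(u)=\frac{Q\{dN(u)\}}{y(u)},\qquad d\Lambda(u)=\frac{Q(T\in du,\delta=1)}{y(u)},$$
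$$S(u)=\prod_{r<u}\{1-d\Lambda(r)\},\qquad \mu_Q(t)=\int_{[0,t]}S\,d\rho .$$
At an empirical law, $\mu_Q$ is the Ghosh–Lin estimator. Write $\mu_a=\mu_{P_a}$. The estimands are
$$U_a(\tau)=\int_0^\tau\mu_a(t)\,dt,\qquad R(\tau)=\log\{U_1(\tau)/U_0(\tau)\}.$$
Fix $0<\tau_0\le\tau^*<s^*<\infty$.

**Assumption 1.** Subjects, with their potential records under both arms, are independent and identically distributed. In each arm, $EN(\tau^*)^2<\infty$, $P_a(T\ge\tau^*)>0$ and $U_a(\tau_0)>0$. The rates of recurrence and death given $T\ge u$ equal those given $D\ge u$.

The last condition is the one the unadjusted estimator needs, and it makes $\mu_a$ the MCF. It does not restrict the law of the record, since the unobserved process can always be continued after loss at the rates $d\rho$ and $d\Lambda$.

Subject $i$ enters at calendar time $E_i$, where $0\le E_1\le\dots\le E_n\le\infty$. These times are nonrandom and may depend on $n$. Random entry times independent of the subjects are handled by conditioning. At calendar time $s$, subject $i$ has been observed up to study time $s-E_i$.

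The assignment $A_i$ may be any function of external random numbers, the strata of the subjects entered by $E_i$, and everything observed by $E_i$ on subjects $1,\dots,i-1$. Let $n(v)$ count the subjects entered by time $v$, and $n_c(v)$ those in cell $c$.

**Assumption 2.**

(a) There are nonrandom continuous functions $\ell_c$ on $[0,\infty)$ with $\sup_{v\ge0}|n_c(v)/n-\ell_c(v)|\to0$ in probability.

(b) For some $\epsilon>0$, with probability tending to one, $n_c(v)\ge\epsilon\, n(v)\ge\epsilon^2n\min(v,1)$ for all cells $c$ and all $v\ge n^{-2/3}$.

Put $F=\sum_c\ell_c$, and set $\ell_c=0$ on negative times. We allow $\ell_c(0)>0$. The setting of Sun et al. is the case $E_i\equiv0$ and $\ell_{za}\equiv p_z\pi_a$, where $\pi_a$ is the allocation proportion.

The analyses of interest form the set
$$\mathcal D=\{(s,\tau):\ \tau_0\le\tau\le\tau^*,\ \tau\le s\le s^*\}.$$
It includes the edge $\tau=s$, where possibly no subject has completed the window. Beyond that edge the AUC is not identified.

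### 2.2 Nonparametric Covariate Adjustment

#### 2.2.1 Preparation

Let $dM=dN-\mathbb I(T\ge u)\,d\rho$ and $dM^D=\mathbb I(T\in du,\delta=1)-\mathbb I(T\ge u)\,d\Lambda$. The influence function of $\mu_a(t)$, with all quantities evaluated at $P_a$, is
$$\psi_a^t=\int_{[0,t]}\frac{S(u)}{y(u)}\,dM(u)-\int_{[0,t)}\frac{\mu_a(t)-\mu_a(u)}{y(u)[1-\Lambda(\{u\})]}\,dM^D(u). \tag{1}$$
Define
$$\phi_a^\tau=\frac1{U_a(\tau)}\int_0^\tau\psi_a^t\,dt,\qquad V_a^\tau(u)=E(\phi_a^\tau\mid\mathcal H_u),\qquad \Delta^\tau(X)=V_1^\tau(0)-V_0^\tau(0).$$
We take the right-continuous version of the martingale $V_a^\tau$. The covariance that remains unresolved at study time $u$ is
$$b_c(u;\tau,\tau')=E\{\operatorname{Cov}(\phi_a^\tau,\phi_a^{\tau'}\mid\mathcal H_u)\mid Z=z\}.$$
For $s\ge\tau\vee\tau'$, let
$$\Sigma(s;\tau,\tau')=\frac{E(\Delta^\tau\Delta^{\tau'})}{F(s)}+\sum_{c=(z,a)}p_z^2\int_{(0,\tau\wedge\tau')}\frac{-db_c(u;\tau,\tau')}{\ell_c(s-u)}. \tag{2}$$
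Each piece of variance is divided by the fraction of subjects on whom it has been observed.

#### 2.2.2 Covariate-Adjusted AUCs

Choose integers $K=K_n\to\infty$ with $2^K\log K=o(\log n)$. Put $u_k=k2^{-K}$ and $k(u)=\max\{k:u_k\le u\}$. A subject's *state* $G_k$ consists of:

- the stratum $Z$;
- the coordinates of $X$, clipped to $[-K,K]$ and rounded down to multiples of $2^{-K}$;
- for each $l\le k$, the count $N(u_l)\wedge K$ and the status at $u_l$ (followed, dead or lost).

There are $n^{o(1)}$ states with $u_k\le\tau^*$.

Let $\mathbb P^s$ average over all subjects entered by $s$, and let $\hat p_z(s)$ be their stratum frequencies. Let $\mathbb P_c^v$ average over the subjects of cell $c$ entered by $v$. Put
$$\hat P_a(s,v)=\sum_z\hat p_z(s)\,\mathbb P_{za}^v .$$

At calendar time $s$, we estimate $\mu_a(t)$ as follows. Let $\hat Q=\hat P_a(s,s-t)$, the post-stratified law of the subjects in arm $a$ who entered at least $t$ earlier. Let $\hat Y_a^t$ be (1) evaluated at $\hat Q$ and clipped to $[-K,K]$. For $u_k<t$, let $\hat g_{ak}^t(G_k)$ be the mean of $\hat Y_a^t$ over those of these subjects who are in state $G_k$, or zero if there are none. Set
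$$\hat\mu_a(s,t)=\mu_{\hat Q}(t)+(\mathbb P^s-\hat Q)\hat g_{a0}^t+\sum_{k\ge1:\,u_k<t}\{\hat P_a(s,s-u_k)-\hat Q\}(\hat g_{ak}^t-\hat g_{a,k-1}^t). \tag{3}$$
The second term adjusts for baseline covariates. The sum brings in the partly followed subjects. Every term is observable at time $s$.

With $\tau_n=\min(\tau,s-n^{-2/3})$, define
$$\hat U_a(s,\tau)=\int_0^{\tau_n}\hat\mu_a(s,t)\,dt,\qquad \hat R(s,\tau)=\log\{\hat U_1(s,\tau)/\hat U_0(s,\tau)\}.$$
For the standard error, put
$$\hat\Delta=\int_0^{\tau_n}\Big(\frac{\hat g_{10}^t}{\hat U_1}-\frac{\hat g_{00}^t}{\hat U_0}\Big)dt,\qquad \hat b_c(u)=\frac1{\hat U_a^2}\,\mathbb P_c^{s-\tau_n}\Big[\Big\{\int_u^{\tau_n}(\hat Y_a^t-\hat g_{a,k(u)}^t)\,dt\Big\}^2\Big],$$
$$\hat\sigma^2(s,\tau)=\frac{\mathbb P^s\hat\Delta^2}{n(s)}+\sum_c\hat p_z(s)^2\Big\{\frac{\hat b_c(0)}{n_c(s)}+\int_{[0,\tau_n)}\hat b_c(u)\,d_u\frac1{n_c(s-u)}\Big\}.$$
If an expression is undefined, it may be given any value. This happens with probability tending to zero.

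A *local alternative* multiplies the density of $X$ by $1+h_X/\sqrt n$ and the conditional density of the record in arm $a$ by $1+h_a/\sqrt n$. Here $h_X$ and $h_a$ are bounded, $h_a$ is $\mathcal H_{\tau^*}$-measurable, and $Eh_X=E(h_a\mid X)=0$. An estimator is *regular* if its limit law, after centering at the perturbed estimand, is the same under all local alternatives.

**Theorem 1.** *Under Assumptions 1 and 2 the following hold.*

*(a) The process $\sqrt n\{\hat R(s,\tau)-R(\tau)\}$ converges weakly in $\ell^\infty(\mathcal D)$ to a centered Gaussian process $\mathbb Z$ with continuous paths and*
$$\operatorname{Cov}\{\mathbb Z(s,\tau),\mathbb Z(s',\tau')\}=\Sigma(s\vee s';\tau,\tau').$$

*(b) $\sup_{\mathcal D}|n\hat\sigma^2(s,\tau)-\Sigma(s;\tau,\tau)|\to0$ in probability.*

*(c) Parts (a) and (b) also hold under every local alternative, with centering at the perturbed estimand. At each $(s,\tau)\in\mathcal D$, the limit law of any regular estimator based on the data available at $s$ is a convolution of $N\{0,\Sigma(s;\tau,\tau)\}$ with another law.*

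The same statements hold for the difference of AUCs, with the divisors $U_a$ and $\hat U_a$ omitted.

To compare with Sun et al., take $E_i\equiv0$, $\ell_{za}\equiv p_z\pi_a$ and square-integrable $X$. Put $\gamma=V_1^\tau(0)/\pi_1+V_0^\tau(0)/\pi_0$. Then (2) becomes
$$\sum_a\operatorname{Var}(\phi_a^\tau)/\pi_a-\p i_0\pi_1\operatorname{Var}(\gamma).$$
On the same scale, their variance is this expression with $\gamma$ replaced by its linear projection on $X$. Ours is therefore strictly smaller unless $\gamma$ is affine in $X$.

The covariance in (a) depends on the two looks only through the later one. Comparing covariances gives the following.

**Corollary 1.** *Fix $\tau$ with $\Sigma(s;\tau,\tau)>0$ and $R(\tau)=0$. Let $I(s)=1/\Sigma(s;\tau,\tau)$ and $\mathcal T(s)=\hat R(s,\tau)/\hat\sigma(s,\tau)$. Under the null, or a local alternative with $\sqrt nR(\tau)\to\theta$,*
$$\mathcal T(s)\Rightarrow\frac{\mathbb B\{I(s)\}+\theta I(s)}{\sqrt{I(s)}}\quad\text{in }\ell^\infty[\tau,s^*],$$
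*where $\mathbb B$ is a standard Brownian motion. Moreover, $1/(n\hat\sigma^2)\to I$ uniformly in probability.*

Thus both group sequential and continuous boundaries apply. Since the convergence in Theorem 1 is uniform, look times and windows may also be chosen from the data, provided they converge in probability to constants. This includes taking the longest follow-up as the window, a choice studied for restricted mean survival time by Tian et al. (2020).

The trial may also change course in response to $\mathcal T$, as in Jennison and Turnbull (2001) for normal responses. The allocation then has no nonrandom limit.

**Corollary 2.** *Consider finitely many plans, each consisting of entry times and an assignment rule that satisfy Assumption 2. At finitely many fixed looks, the trial chooses among the plans that have coincided so far. The choice is a function of the values of $\mathcal T$ at the looks made so far, and its discontinuities have limiting probability zero. Then $(\mathcal T,1/(n\hat\sigma^2))$ converges jointly to the pair in Corollary 1, where $I$ is the information function of the plan that the same rule selects from the limit process.*

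*Proof.* The actual trial coincides with the trial run under a given plan on the event that the statistics of the latter select that plan. Apply Corollary 1 to each plan, restrict to this event, and sum over plans. Two plans have the same information function until they separate, so the limiting events partition the sample space of $\mathbb B$. ∎

## 3 Examples

### 3.1 Randomization Schemes

Suppose $n(v)/n$ converges uniformly to a continuous $F$ and satisfies the accrual bound in Assumption 2(b). Simple randomization and stratified permuted blocks then satisfy Assumption 2 with $\ell_{za}=p_z\pi_aF$.

So does biased-coin minimization with equal allocation, taking $Z$ to be the joint level of the factors. Its within-stratum imbalances are $o_p(n)$ (Ye, Yi and Shao, 2022), which gives (a) by monotonicity. Its assignment probabilities are bounded below, which gives (b) by the martingale strong law. All three schemes therefore have the same limit process.

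A response-adaptive rule is covered whenever its cell proportions converge almost surely to positive constants, at any rate. Assumption 2 also permits a planned change of allocation ratio during enrolment.

### 3.2 A Trial with Staggered Entry

Let $E_i=4i/n$, so that $F(v)=\min(v/4,1)$. Take $\tau=3$, equal allocation, and no death or loss. Let $X=Z$ and $\varepsilon$ be independent Bernoulli$(1/2)$ variables. In either arm, a subject has $Z+\varepsilon$ events at study time 1 and the same number at study time 2. Put
$$\omega_s(e)=\frac{2\,\mathbb I(e\le s-1)}{F(s-1)}+\frac{\mathbb I(e\le s-2)}{F(s-2)}.$$

For $s\ge4$, the Ghosh–Lin influence value is $\omega_s(E_i)(Z_i+\varepsilon_i-1)$. Its regression slope on $Z$ tends to $\int\omega_s\,dF=3$. Up to $o_p(n^{-1/2})$, the adjusted difference of Sun et al. is therefore
$$\frac2n\sum_i(2A_i-1)\big[\omega_s(E_i)(\varepsilon_i-\tfrac12)+\{\omega_s(E_i)-3\}(Z_i-\tfrac12)\big].$$
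Stratified permuted blocks make the second part $O(1/n)$, because $\omega_s$ is a step function. After scaling by $n$, the limiting covariance is $\int\omega_s\omega_{s'}\,dF$ under blocks and $2\int\omega_s\omega_{s'}\,dF-9$ under simple randomization. Theorem 1 gives $9/F(s\vee s'-1)$ for the new estimator.

| Estimator and scheme | Variance, $s=4$ | Variance, $s=5$ | Covariance |
|---|---|---|---|
| Sun et al., simple | 49/3 | 29/3 | 11 |
| Sun et al., blocks | 38/3 | 28/3 | 10 |
| Estimator (3), either scheme | 12 | 9 | 9 |

Independent increments require the last two columns to agree, and this happens only in the last row. The example lies outside the hypotheses of Sun et al., because censoring is tied to the order of assignment.

## 4 Discussion

Covariate adjustment of the AUC can be combined with continuous monitoring without losing efficiency at any look. The analyst needs the entry times, strata and observed records, but not the randomization algorithm.

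The result has limitations. The assignment may use the current subject's covariates only through finitely many strata, and the patient population must not drift over time. Efficiency refers to the model of Assumption 1. If loss to follow-up is known to be independent of covariates and history, further augmentation may help. Large changes of plan are covered only as in Corollary 2, and changes based on other interim information can inflate the type I error (Bauer and Posch, 2004). Finally, the results are first-order asymptotics. We have not studied the choice of $K$ or finite-sample performance.

# Supplementary Materials

## A Maximal Inequalities

Throughout, $0<t\le\tau^*$ and $\tau_0\vee(t+n^{-2/3})\le s\le s^*$. The symbol $\lesssim$ hides constants that do not depend on $n$ or on the time arguments. Put
$$m=n(s-t)\gtrsim n\min(s-t,1)\ge n^{1/3}.$$
Bounds involving cell sizes, including moment bounds, are taken on the event in Assumption 2(b). A quantity is $\tilde O(x)$ if, for every $\eta>0$, with probability tending to one it is at most $n^\eta x$ in absolute value for all values of its arguments. This notation absorbs powers of $K$, $\log n$ and the number of states.

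Let $\mathcal F_0$ be generated by the external random numbers and all strata. Let $\mathcal F_i$ add both complete potential records of subjects $1,\dots,i$. The cell $c$ of subject $i$ is $\mathcal F_{i-1}$-measurable, and given $\mathcal F_{i-1}$ the subject's record has law $P_c$.

By (1), the supremum and total variation of $t\mapsto\psi_a^t$ are bounded by a constant multiple $B$ of $1+N(\tau^*)$. We omit the arm from the notation when it is fixed.

**Lemma 1.** *Let $f_t$ be functions of the record, right- or left-continuous in $t$, whose supremum and total variation in $t$ are at most $B_f$. For $j\ge1$,*
$$E\sup|\mathbb P_c^vf_t-P_cf_t|^2\lesssim\frac{P_cB_f^2}{j},\qquad E\sup|\hat P_a(s,v)f_t-P_af_t|^2\lesssim\frac{P_aB_f^2}{j}.$$
*The suprema are over $t$ and $s\ge v\ge n^{-2/3}$ with $n(v)\ge j$. If the squared errors are multiplied by $n(v)$ and the restriction $n(v)\ge j$ is dropped, the bounds hold with $\log n$ in place of $1/j$.*

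*Proof.* List the records of cell $c$ in order of entry, and continue the list with fresh draws from $P_c$. Membership of the cell is predictable, so the list is independent and identically distributed (Melfi and Page, 2000).

Write $f_t$ as a difference of two families that are monotone in $t$. Each is a VC-subgraph class of index at most 2. For such a class with envelope $H$, the expected squared uniform error of a mean of $k$ observations is $\lesssim PH^2/k$ (van der Vaart and Wellner, 1996, Theorem 2.14.1). The uniform error is a reverse submartingale in $k$. Doob's inequality over $k\ge\epsilon j$ gives the first bound.

The same argument for $\hat p_z(s)$ gives the second bound. Summing over dyadic $j$ gives the last statement. ∎

Let $Y^t$ be $\psi^t$ clipped to $[-K,K]$, and let $g_k^t=E(Y^t\mid G_k)$. Define $g^t(u)=g_{k(u)}^t$ for $u<t$ and $g^t(u)=Y^t$ for $u\ge t$. Under $P_c$ this is a martingale in its own filtration. It is bounded by $K$ and has $n^{o(1)}$ nonrandom jump times.

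Fix $t$. Let $\mathbb S_{c,j}$ be the signed measure with mass $g_i^t(u)-g_i^t(u-)$ at the point $(E_i+u,u)$, for every $u\in(0,t]$ and every subject $i\le j$ in cell $c$. Let $\nu_j$ have mass $P_c\{g^t(u)-g^t(u-)\}^2$ at $(E_i+u,u)$ for every $i\le j$, whatever the subject's cell. Thus $\nu_j$ is nonrandom and has total mass $\lesssim j$.

**Lemma 2.** *For every nonrandom rectangle $\mathcal R$,*
$$\Big\|\sup_{\mathcal R'\subset\mathcal R}|\mathbb S_{c,j}(\mathcal R')|\Big\|_4\lesssim\nu_j(\mathcal R)^{1/2}+K\log^2n,$$
*where the supremum is over subrectangles. The same holds for the measure with masses $g_0^t(X_i)-P_aY^t$ at $(E_i,0)$, with $\nu_j$ given by their variances.*

*Proof.* By inclusion–exclusion it suffices to consider intersections of $\mathcal R$ with lower-left quadrants. For large $n$, at most $n^3$ of these differ on the support points.

For two such sets, the difference of their $\mathbb S_{c,j}$-masses is a sum over $i$ of $\mathcal F_i$-martingale differences bounded by $4K$. The jumps of $g^t$ are orthogonal. Hence the conditional variances sum to at most the $\nu_j$-mass of the symmetric difference of the sets.

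If this mass is at most $\sigma^2$, Freedman's (1975) inequality bounds the tail at $x$ by $2\exp\{-x^2/(2\sigma^2+8Kx)\}$. The maximum of $q$ such differences therefore has $L^4$ norm $\lesssim\sigma\sqrt{\log2q}+K\log2q$.

Group the quadrants by the values of the two marginal distribution functions of $\nu_j$ restricted to $\mathcal R$. For each $l$ this gives $O(16^l)$ representatives, with every set within mass $4^{-l}\nu_j(\mathcal R)$ of one of them. Chain from the empty set through $l=0,\dots,\lceil\log_2n\rceil$, with a last link to the set itself. Adding the bounds for the links proves the first claim.

The baseline masses are independent and centered, so the same proof applies to them. ∎

We also use the following fact. As $K\to\infty$, $\sigma(G_0)$ increases to $\sigma(X)$, and $\sigma(G_{k(u)})$ increases to a $\sigma$-field between $\mathcal H_{u-}$ and $\mathcal H_u$. These two agree up to null sets unless an event, death or loss occurs at $u$ with positive probability. Hence, at $u=0$ and at every $u\le\tau^*$ outside a fixed countable set,
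$$E(f\mid G_{k(u)})\to E(f\mid\mathcal H_u)\quad\text{in }L^2,\text{ for every }f\in L^2. \tag{4}$$

## B Linearization of the Adjusted AUC

**Lemma 3.** *With $\hat Q=\hat P_a(s,s-t)$,*
$$|\hat Y^t-Y^t|\le\tilde O(m^{-1/2})B,\qquad \mu_{\hat Q}(t)-\mu_a(t)=\hat Q\psi^t+\tilde O(n^{1/3}/m).$$

*Proof.* For the proof, regard $\hat Q$ as a law of complete records. By Lemma 1 it estimates $y$, $P_aN(\cdot)$ and $P_a(T\le\cdot,\delta=1)$ with uniform error $\tilde O(m^{-1/2})$. On $[0,\tau^*]$ we have $S\ge y\ge y(\tau^*)$, and $1-\Lambda(\{u\})\ge y(\tau^*)$ for $u<\tau^*$. Integration by parts and Duhamel's identity,
$$\hat S(x)-S(x)=-S(x)\int_{[0,x)}\frac{\hat S(u)}{S(u+)}\,d(\hat\Lambda-\Lambda)(u),$$
give the same uniform error for $\rho$, $\Lambda$, $S$ and $\mu$. The integrands in (1) have bounded variation, so another integration by parts gives the first claim.

Put $r=(\hat S/\hat y)/(S/y)$, so that $\|r-1\|_\infty=\tilde O(m^{-1/2})$. We have $\hat y\,d(\hat\rho-\rho)=\hat Q(dM)$ and $\hat y\,d(\hat\Lambda-\Lambda)=\hat Q(dM^D)$. Duhamel's identity and Fubini's theorem give, exactly,
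$$\mu_{\hat Q}(t)-\mu_a(t)=\int_{[0,t]}r\,\frac Sy\,\hat Q(dM)-\int_{[0,t)}r\,\frac{\mu_a(t)-\mu_a(u)}{y[1-\Lambda(\{u\})]}\,\hat Q(dM^D). \tag{5}$$
The remainder is thus a bounded combination of three integrals $\int_{[0,t]}(r-1)\,d\chi$. Here $\chi$ is $\hat Q(h\,dM)$ or $\hat Q(h\,dM^D)$ for a fixed bounded function $h$.

Let $\lambda(J)=P_a\{N(J)+\mathbb I(T\in J)\}$, and define $\hat\lambda$ likewise from $\hat Q$. On any interval $J$, both $|\chi|(J)$ and the oscillation of $r$ are $\lesssim(\hat\lambda+\lambda)(J)$. Partition $[0,\tau^*]$ into $O(q)$ intervals, each a single point or of $\lambda$-mass at most $1/q$. Applying Lemma 1 to each interval and summing gives
$$\sum_J\chi(J)^2+\sum_J(\hat\lambda-\lambda)(J)^2=\tilde O(1/m).$$

Freeze $r$ at one point of each interval contained in $[0,t]$, and bound the at most one partial interval directly. With primes indicating that single points are excluded,
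$$\Big|\int_{[0,t]}(r-1)\,d\chi\Big|\lesssim\|r-1\|_\infty\Big\{\sum_J|\chi(J)|+{\max_J}'|\chi|(J)\Big\}+{\sum_J}'(\hat\lambda+\lambda)(J)^2=\tilde O\Big(\frac{\sqrt q}m+\frac1q\Big).$$
Take $q=n^{2/3}$. ∎

Define
$$L_n(s,t)=\mathbb P^sg_0^t-P_aY^t+\sum_z\hat p_z(s)\int_{(0,t]}\frac{\mathbb S_{za,n}\{(-\infty,s]\times du\}}{n_{za}(s-u)}. \tag{6}$$

**Lemma 4.** $\displaystyle\sup_{\mathcal D}\Big|\hat U_a(s,\tau)-U_a(\tau)-\int_0^{\tau_n}L_n(s,t)\,dt\Big|=o_p(n^{-1/2}).$

*Proof.* Let $G$ be a value of $G_k$ in cell $c$, with indicator $1_G$, and write $\mathbb P=\mathbb P_c^{s-t}$. Even if no subject is in state $G$,
$$P_c(G)(\hat g_k^t-g_k^t)(G)=\hat g_k^t(G)(P_c-\mathbb P)1_G+\mathbb P\{(\hat Y^t-Y^t)1_G\}+(\mathbb P-P_c)(Y^t1_G).$$
Summing over states and using Lemmas 1 and 3 gives
$$P_c|\hat g_k^t-g_k^t|=\tilde O(m^{-1/2}). \tag{7}$$
Both functions are bounded by $K$, so the same order holds for $P_c(\hat g_k^t-g_k^t)^2$. For all $v\ge s-t$, Lemma 1 also gives
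$$\sum_{G:\,P_c(G)>0}\{(\mathbb P_c^v-P_c)1_G\}^2/P_c(G)=\tilde O(1/m).$$

All the averages in (3) give stratum $z$ the same weight $\hat p_z(s)$, and baseline states have the same law in both arms. By the Cauchy–Schwarz inequality, replacing each $\hat g$ in (3) by $g$ therefore costs $\tilde O(m^{-3/4})$. Lemma 3 and telescoping now yield
$$\hat\mu_a(s,t)-\mu_a(t)=L_n(s,t)+(\hat Q-P_a)(\psi^t-Y^t)+\tilde O(n^{1/3}/m+m^{-3/4}).$$
Since $m\gtrsim n\min(s-t,1)$, the last term integrates over $t\le\tau_n$ to $\tilde O(n^{-2/3})$.

The family $\psi^t-Y^t$ has supremum and variation at most $B\,\mathbb I(B>K)$. Apply Lemma 1 on the ranges $v\le s-t\le2v$, with $v=2^ln^{-2/3}\le s^*$. The supremum over $\mathcal D$ of the integrated middle term has expectation
$$\lesssim\sum_vv(nv)^{-1/2}\|B\,\mathbb I(B>K)\|_2=o(n^{-1/2}).$$
Finally, $U_a(\tau)-U_a(\tau_n)\lesssim n^{-2/3}$. ∎

## C Proof of Theorem 1(a)

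**Step 1: times close to the longest follow-up.** Fix $t$. For $j$ a power of two, the values of $u$ with $j\le n(s-u)<2j$ form an interval. On this interval the integral in (6) involves only the first $2j$ subjects. Its weight is monotone and at most $1/(\epsilon j)$.

By summation by parts and Lemma 2, the supremum over $s$ of this part has $L^4$ norm $\lesssim j^{-1/2}$. Here we use $j\gtrsim n^{1/3}$ to absorb $K\log^2n$. The baseline term has norm $\lesssim n^{-1/2}$, because $s\ge\tau_0$. Summing over $j\gtrsim nv$ gives
$$\Big\|\sup_{s\ge t+v}\sqrt n\,|L_n(s,t)|\Big\|_4\lesssim v^{-1/2},\qquad n^{-2/3}\le v\le1. \tag{8}$$
Hölder's inequality in $t$ then gives
$$E\sup_s\int_{v\le s-t\le2v}\sqrt n\,|L_n(s,t)|\,dt\lesssim v^{3/4}v^{-1/2}.$$
Summing over dyadic $v$, the region $s-t\le v_0$ contributes $\lesssim v_0^{1/4}$ to the expected supremum. It therefore suffices to prove asymptotic equicontinuity with the integral restricted to $s-t\ge v_0$, for fixed $v_0\in(0,1)$. In Steps 2 and 3, constants may depend on $v_0$.

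**Step 2: random weights and equicontinuity.** Write
$$\mathbb S(s,du)=n^{-1/2}\,\mathbb S_{c,n}\{(-\infty,s]\times du\},\qquad \nu=\nu_n/n.$$
For $0<\eta<1$ we claim
$$\limsup_n\sup_tE\sup_{s,f}\Big|\int f(u)\,\mathbb S(s,du)\Big|\lesssim\eta^{1/4}, \tag{9}$$
where $f$ ranges over functions with $|f|\le\eta$ and total variation at most a fixed constant.

To prove this, partition study time into $O(1/\eta)$ intervals $J$, each a single point or of marginal $\nu$-mass at most $\eta$. Summation by parts bounds the integral by a constant times
$$\eta\sum_J|\mathbb S(s,J)|+{\max_J}'\sup_{J'\subset J}|\mathbb S(s,J')|,$$
where $J'$ ranges over subintervals. By Lemma 2, the expected supremum over $s$ is
$$\lesssim\eta\sum_J\nu(J)^{1/2}+\Big\{{\sum_J}'\nu(J)^2\Big\}^{1/4}+o(1)\lesssim\eta^{1/2}+\eta^{1/4}+o(1).$$
This proves (9).

On $[v_0,s^*]$, the bounded monotone functions $n/n_c$ converge uniformly in probability to $w_c=1/\ell_c$. Let $\mathbb L_n$ be $\sqrt nL_n$ with $n_c/n$, $n(s)/n$ and $\hat p_z(s)$ replaced by $\ell_c$, $F(s)$ and $p_z$. The supremum in (9) covers random $f$. Hence (9) and Lemma 2 give
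$$\int\sup_{s\ge t+v_0}|\sqrt nL_n-\mathbb L_n|\,dt=o_p(1).$$

Now let $|s-s'|\le\kappa$. The contribution of cell $c$ to $\mathbb L_n(s,t)-\mathbb L_n(s',t)$ is $p_z$ times
$$\int\{w_c(s-u)-w_c(s'-u)\}\,\mathbb S(s,du)+\int w_c(s'-u)\{\mathbb S(s,du)-\mathbb S(s',du)\}.$$
The first integral is controlled by (9) and the uniform continuity of $w_c$.

For the second, cover $[t+v_0,s^*]$ by $O(1/\kappa)$ subintervals $J$ of length at most $2\kappa$, with bounded overlap, so that each such pair $s,s'$ lies in one of them. Let $\omega_F$ be the modulus of continuity of $F$ on $[v_0,s^*]$. Then $\nu\{J\times(0,t]\}\lesssim\omega_F(2\kappa)+o(1)$, and these masses have a bounded sum. By summation by parts and Lemma 2, the supremum of the second integral has $L^4$ norm $\lesssim\omega_F(2\kappa)^{1/4}+o(1)$. The baseline term is handled in the same way.

These bounds are uniform in $t$, so they can be integrated. Lemma 2 also gives $\int\sup_s\mathbb L_n^2\,dt=O_p(1)$, which controls changes in the upper limit of integration. Together with Step 1 and Lemma 4, this shows that $\sqrt n(\hat U_a-U_a)$ is uniformly bounded in probability and asymptotically equicontinuous on $\mathcal D$. The same follows for the log ratio, since $U_a\ge U_a(\tau_0)>0$.

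**Step 3: finite-dimensional limits.** Fix $\tau<s$ and take $v_0<s-\tau$. For $t\le\tau$, let $e_n(u)$ be the $L^2(P_c)$ distance between $g^t(u)$ and $E(\psi^t\mid\mathcal H_u)$. For $u<t$,
$$e_n(u)^2\le2\|Y^t-\psi^t\|_2^2+2\big\{\|E(\psi^t\mid\mathcal H_u)\|_2^2-\|E(\psi^t\mid G_{k(u)})\|_2^2\big\}.$$
The braces contain a difference of bounded monotone functions. By (4) it tends to zero outside a countable set. Also $e_n(0)\to0$ and $e_n(t)\to0$.

Replace $g^t(u)$ in $\mathbb L_n$ by $E(\psi^t\mid\mathcal H_u)$. Integration by parts and orthogonality across subjects bound the mean square of the change, for each cell, by a constant times
$$e_n(0)^2+\int_0^te_n(u)^2\,d_uw_c(s-u)+\frac1n\sum_{E_i\le s}e_n\{(s-E_i)\wedge t\}^2 .$$
This tends to zero. Indeed, $dw_c$ has no atoms, and the empirical distribution function of the $s-E_i$ on $[0,t)$ converges uniformly to a continuous one. The change in the baseline term also tends to zero, by (4).

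Dominated convergence in $t$ and the delta method now give
$$\sqrt n\{\hat R(s,\tau)-R(\tau)\}=\frac1{\sqrt n}\sum_{E_i\le s}\Big[\frac{\Delta^\tau(X_i)}{F(s)}+(2A_i-1)p_{Z_i}\int_{(0,(s-E_i)\wedge\tau]}\frac{dV_{A_i,i}^\tau(u)}{\ell_{Z_iA_i}(s-u)}\Big]+o_p(1). \tag{10}$$

Separate $E(\Delta^\tau\mid Z_i)/F(s)$ from each summand. These parts are $\mathcal F_0$-measurable and obey the ordinary central limit theorem. The remaining parts are $\mathcal F_i$-martingale differences. Each integral is bounded by a constant times $\sup_u|V_{A_i,i}^\tau(u)|$, which is square integrable. Hence the Lindeberg condition holds.

The integrals are orthogonal to functions of $X_i$. For $s\le s'$, the predictable covariance of the integrals from cell $c$ is
$$p_z^2\int\frac{n_c(s-u)/n}{\ell_c(s-u)\,\ell_c(s'-u)}\{-db_c(u;\tau,\tau')\}\ \to\ p_z^2\int\frac{-db_c(u;\tau,\tau')}{\ell_c(s'-u)}$$
in probability. The predictable covariances of the baseline parts also converge to constants.

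The martingale central limit theorem (Hall and Heyde, 1980, Corollary 3.1) applies conditionally on $\mathcal F_0$, along almost surely convergent subsequences. So the two parts have independent Gaussian limits. The two baseline contributions add to $E(\Delta^\tau\Delta^{\tau'})/F(s')$, and the total covariance is $\Sigma(s';\tau,\tau')$.

**Step 4: the edge $\tau=s$.** Since $\psi^t$ is $\mathcal H_t$-measurable, $|b_c(u;\tau,\tau')|\lesssim(\tau-u)_+(\tau'-u)_+$. Also $w_c(v)\lesssim1/\min(v,1)$. Integration by parts shows that the integral in (2) equals
$$b_c(0;\tau,\tau')\,w_c(s)+\int_0^{\tau\wedge\tau'}b_c(u;\tau,\tau')\,d_uw_c(s-u). \tag{11}$$
The range $u>s-v_0$ contributes $O(v_0)$, uniformly.

The function $b_c$ has bounded variation in $u$ and is Lipschitz in $(\tau,\tau')$. Therefore $\Sigma$ is finite and continuous up to the edge. Points with $\tau<s$ are dense in $\mathcal D$, so Steps 2 and 3 prove (a). ∎

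## D Proof of Theorem 1(b)

Put $e_k^t=Y^t-g_k^t$. For $u<\tau_n$ let
$$\beta_n(u)=P_c\Big\{\int_u^{\tau_n}e_{k(u)}^t\,dt\Big\}^2,$$
and let $\beta_n(u)=0$ otherwise.

Every cohort used has $\gtrsim n^{1/3}$ subjects. By Lemmas 1 and 3 and (7), the mean absolute errors of $\hat Y^t$ and $\hat g_k^t$ on any such cohort are $\tilde O(n^{-1/6})$.

Next apply Lemma 1 to each bounded function $e_k^te_k^{t'}$ and integrate over $(t,t')$. The $L^2(dt\,dt')$ norm of $(\mathbb P_c^v-P_c)(e_k^te_k^{t'})$ is then $\tilde O(n^{-1/6})$, uniformly in $k$ and $v$. By the Cauchy–Schwarz inequality,
$$\hat U_a^2\,\hat b_c(u)=\beta_n(u)+(\tau_n-u)\,\tilde O(n^{-1/6}).$$
With $w_n=n/n_c$,
$$\int_{[0,\tau_n)}(\tau_n-u)\,d_uw_n(s-u)\le\int_0^{\tau_n}w_n(s-u)\,du\lesssim\log n.$$
So $\hat U_a^2\hat b_c$ may be replaced by $\beta_n$ in $n\hat\sigma^2$. The same argument and (4) give $\mathbb P^s\hat\Delta^2\to E\{(\Delta^\tau)^2\}$ uniformly in probability.

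Pass to a subsequence along which Assumption 2 holds almost surely. Since $\mathcal D$ is compact and $\Sigma$ is continuous, it suffices to let $(s,\tau)$ run along an arbitrary convergent sequence.

By (4), $\beta_n(u)\to U_a(\tau)^2b_c(u;\tau,\tau)$ at zero and outside a countable set. The states are nested in $k$, so $\sqrt{\beta_n(u)}-C_0u$ is nonincreasing for a constant $C_0$. Hence the functions $\beta_n$ have uniformly bounded variation.

Since $\beta_n(u)\lesssim(s-u)^2$, the range $u>s-v_0$ contributes $O(v_0)$ to $\int\beta_n\,d_uw_n(s-u)$. On the remaining range, $w_n(s-u)$ converges uniformly to a continuous function. Integration by parts replaces it by this limit, and dominated convergence applies. Letting $v_0\to0$ gives $U_a(\tau)^2$ times (11). As $\hat U_a\to U_a$ uniformly, (b) follows. ∎

## E Proof of Theorem 1(c)

The argument follows the likelihood approach of Armstrong (2022). Put $h_a(u)=E(h_a\mid\mathcal H_u)$.

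Consider any fixed vector of assignments for the subjects entered by $s$. The event that it occurs is determined by the external random numbers and the corresponding histories up to the study times $s-E_i$. These histories are independent across subjects. The likelihood ratio of the data at time $s$ is therefore
$$\prod_{E_i\le s}\Big\{1+\frac{h_X(X_i)}{\sqrt n}\Big\}\Big\{1+\frac{h_{A_i,i}(s-E_i)}{\sqrt n}\Big\}.$$
The scores are bounded. Taylor expansion, the martingale weak law and the argument following (10) give local asymptotic normality, with squared norm
$$\|h\|_s^2=F(s)\,Eh_X^2+\sum_c\int_{(0,\infty)}\ell_c(s-u)\,dP_c\{h_a(u)^2\}.$$

Apply (5) with the perturbed law in place of $\hat Q$. Both $\|r-1\|_\infty$ and the total variations of the measures in (5) are $O(n^{-1/2})$. Uniformly in $\tau$, the estimand thus moves by $\dot R(h)/\sqrt n+O(1/n)$, where
$$\dot R(h)=E(\Delta^\tau h_X)+\sum_c(2a-1)p_z\int dP_c\{V_a^\tau(u)h_a(u)\}.$$

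For $\tau<s$, compute the covariance of (10) with the score at time $s^*$, as in Step 3. The factor $n_c(s-u)/n$ cancels the weight $1/\ell_c(s-u)$ in the limit, and the covariance tends to $\dot R(h)$. Le Cam's third lemma shows that the finite-dimensional limits are unchanged after centering at the perturbed estimand. Contiguity preserves asymptotic equicontinuity and part (b). This proves the first assertion on all of $\mathcal D$.

For the lower bound, the Cauchy–Schwarz inequality gives $\dot R(h)^2\le\Sigma(s;\tau,\tau)\|h\|_s^2$. For $x<\tau$, take
$$h_X=\frac{\Delta^\tau}{F(s)},\qquad h_a=(2a-1)p_Z\int_{(0,x]}\frac{dV_a^\tau(u)}{\ell_{Za}(s-u)}.$$
These scores are square integrable, so they can be approximated in $L^2$ by bounded centered scores. They satisfy $\dot R(h)=\|h\|_s^2$, and this quantity increases to $\Sigma(s;\tau,\tau)$ as $x\uparrow\tau$.

Hence the squared norm of $\dot R$ is exactly $\Sigma(s;\tau,\tau)$, also when $\tau=s$. Under local asymptotic normality, the limit law of a regular estimator is a convolution with the centered normal law whose variance is this squared norm (van der Vaart and Wellner, 1996, Theorem 3.11.2). This proves (c). ∎
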